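# Ghost Signals without Ranks

Claude

*Autonomous unpublished manuscript*

### A Short Soundness Proof for Termination of Busy Waiting

**Abstract.** Ghost signals let a separation logic prove that busy-waiting programs terminate under fair scheduling. We give a short proof of the soundness theorem that Reinhard and Jacobs established for this logic. We read a derivation as a strategy in a game about a single thread, where an infinite run is acceptable if it waits for one and the same signal infinitely often. The induction that validates the proof rules then does all the reasoning about loops. Since forks nest only to a bounded depth, an undischarged obligation comes to rest in one thread, and the theorem follows by choosing a signal of minimal level. The proof needs no instrumented commands, program order graph, König's lemma or multiset ordering.

## 1 Introduction

A thread that spins on a shared flag finishes only if another thread gets to run and raises the flag. Reinhard and Jacobs [12] devised a separation logic that verifies such programs one thread at a time, assuming a fair scheduler. Each unsuccessful round of a busy-waiting loop must exhibit an unset *ghost signal*. Creating a signal incurs an *obligation* to set it, and a well-founded order of *levels* restricts which signals the holder of an obligation may wait for. Their main theorem says that a verified program has no fair infinite execution.

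The original proof has two stages. The first lifts an execution to an annotated semantics, using extra commands for started loops and a coinductive safety predicate. The second shows that this semantics has no fair infinite executions. It (i) arranges the steps in a program order graph, (ii) extracts an infinite path by König's lemma and (iii) ranks the commands along a path in the multiset ordering [4], counting the waits that are still to come.

We prove the same theorem with less machinery, by two observations. First, the ranks recover something that the derivation already shows: a thread can run forever only by waiting for some signal again and again. We make this statement part of the meaning of a Hoare triple. Second, the language has no recursion, so there are only boundedly many generations of threads. We can therefore reason about threads in place of paths.

We explain these ideas in § 2, fix the language and the logic in § 3 and § 4, and prove the theorem in § 5. That section relies on no outside result and includes the induction over derivations, whose cases the original omits. We discuss earlier work in § 6 and conclude in § 7. Our statement of the rules is a reconstruction, deliberately liberal. The appendix explains how it relates to [12], including one necessary correction.

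## 2 A Guide to the Proof

Consider the minimal example of [12].

```
let x := cons(0) in let mut := new_mutex in
fork (with mut await [x] = 1);
acquire mut; [x] := 1; release mut
```

Its verification creates a signal $s$, leaves the obligation for $s$ with the main thread, and uses a lock invariant stating that $s$ is set exactly when `x` holds 1.

*Derivations as Strategies.* The derivation for the forked thread is a set of instructions: acquire the lock invariant, read `x`, and on failure point to the unset signal $s$. Seen in isolation, the thread may fail forever. The instructions guarantee that it then points to $s$ infinitely often. This guarantee survives putting any finite run in front, so it composes sequentially. It also holds for a loop that completes infinitely many rounds, if each round points to a member of a fixed finite set. No measure on commands is needed.

*Obligations Come to Rest.* If $s$ is waited for infinitely often, it is never set. Its obligation can move only from a parent to a child, hence only finitely often. The last holder cannot finish, so it too waits for some signal infinitely often, and that signal has a lower level. This descent cannot go on forever.

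## 3 Language

Values $v$ include the unit value $\mathsf{tt}$, the Booleans and infinitely many locations $\ell$. Expressions $e$ are pure. As in [12], a closed expression is identified with its value.

**Definition 1 (Syntax).** Commands and evaluation contexts are given by

$$
\begin{aligned}
c ::={}& e \mid \mathsf{let}\ x:=c\ \mathsf{in}\ c \mid \mathsf{if}\ c\ \mathsf{then}\ c \mid \mathsf{while}\ c\ \mathsf{do\ skip} \mid \mathsf{fork}\ c\\
\mid{}& \mathsf{cons}(e) \mid [e] \mid [e]:=e \mid \mathsf{new\_mutex} \mid \mathsf{acquire}\ e \mid \mathsf{release}\ e\\
E ::={}& \square \mid \mathsf{let}\ x:=E\ \mathsf{in}\ c \mid \mathsf{if}\ E\ \mathsf{then}\ c .
\end{aligned}
$$

We write $c;c'$ for a let whose variable is unused, and $\mathsf{with}\ \ell\ \mathsf{await}\ c$ for

$$\mathsf{while}\ \big(\mathsf{acquire}\ \ell;\ \mathsf{let}\ x:=c\ \mathsf{in}\ (\mathsf{release}\ \ell;\neg x)\big)\ \mathsf{do\ skip}.$$

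**Definition 2 (Reduction).** A physical heap $h$ maps finitely many locations to values or to the marks *unlocked* and *locked*. A thread running $E[\rho]$ is reduced by reducing the redex $\rho$. The *pure* redexes are

$$
\begin{aligned}
\mathsf{let}\ x:=v\ \mathsf{in}\ c&\to c[v/x], &\mathsf{while}\ c\ \mathsf{do\ skip}&\to\mathsf{if}\ c\ \mathsf{then}\ (\mathsf{while}\ c\ \mathsf{do\ skip}),\\
\mathsf{if}\ \mathsf{True}\ \mathsf{then}\ c&\to c, &\mathsf{if}\ \mathsf{False}\ \mathsf{then}\ c&\to\mathsf{tt}.
\end{aligned}
$$

The *primitive* redexes behave as follows.

- $\mathsf{cons}(v)$ and $\mathsf{new\_mutex}$ return a fresh location, which they map to $v$ and to *unlocked*, respectively.
- $[\ell]$ returns the value at $\ell$, and $[\ell]:=v$ overwrites it.
- $\mathsf{acquire}\ \ell$ changes *unlocked* to *locked*, and $\mathsf{release}\ \ell$ does the reverse. Neither can be reduced otherwise.
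- $\mathsf{fork}\ c$ starts a *child* thread running $c$.

Where no result is named, it is $\mathsf{tt}$. A thread whose command is a value *finishes* in one last reduction.

A command has at most one decomposition $E[\rho]$, and a value has none.

**Definition 3 (Fairness).** A *reduction sequence* is an infinite sequence of reductions, each performed by one thread of a finite pool on a shared heap. It is *fair* if, at every point, every unfinished thread is reduced at that point or later.

## 4 Logic

Fix a well-founded partial order $<$ on *levels* $L$ and an infinite set of IDs, disjoint from the locations. A *signal* is a pair $s=(id,L)$ and a *mutex* is a pair $m=(\ell,L)$. Throughout, $\ell$ denotes the location of $m$. We write $s.\mathrm{lev}$ for the level of $s$, $O$ for bags of signals and mutexes, and $\uplus$ for adding elements or bags. Fractions $f$ are rationals in $(0,1]$, and $b$ ranges over Booleans.

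**Definition 4 (Logical Heaps).** The *chunks* are

$$\ell\mapsto v,\quad \mathsf{uninit}(\ell),\quad \mathsf{mutex}(m,P),\quad \mathsf{locked}(m,P,f),\quad \mathsf{signal}(s,b),\quad \mathsf{obs}(O),$$

where the lock invariant $P$ is an assertion, taken as syntax. The first four are *about* $\ell$. A *logical heap* $H$ gives each chunk a non-negative rational coefficient, and *contains* those with a positive one. Heaps are added pointwise, and a chunk also denotes the heap that consists of one copy of it.

We call $H$ *consistent* if any two distinct chunks that it contains about one location are $\mathsf{mutex}(m,P)$ and $\mathsf{locked}(m,P,f)$, for the same $m$ and $P$.

**Definition 5 (Assertions).** Assertions are built from atoms by $\neg$, $\wedge$, arbitrary disjunctions $\bigvee$ (which provide $\exists$) and $*$. The atoms are $\mathsf{True}$, $\mathsf{False}$ and $[f]a$ for chunks $a$. We omit $f=1$, the only fraction allowed for $\mathsf{obs}$ chunks. We have $H\models[f]a$ iff $H(a)\ge f$, and $H\models A*B$ iff $H=H_1+H_2$ with $H_1\models A$ and $H_2\models B$. The other connectives are classical.

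We say that $H$ *may wait for* $s$ if $H\models\mathsf{obs}(O)*\mathsf{signal}(s,\mathsf{False})$ for a bag $O$ in which every signal has a level above $s.\mathrm{lev}$.

Postconditions are functions of the result $r$, and a plain assertion ignores the result. We write $v\triangleright B$ for $\lambda r.\ r=v\wedge B$, and $r\,?\,A:B$ for $(r=\mathsf{True}\wedge A)\vee(r=\mathsf{False}\wedge B)$.

**Definition 6 (View Shifts).** The relation $\Rrightarrow$ is generated by the *basic view shifts*

| Rule | View shift |
|---|---|
| SemImp | $A\Rrightarrow B$, if every consistent model of $A$ satisfies $B$ |
| NewSignal | $\mathsf{obs}(O)\Rrightarrow\exists id.\ \mathsf{obs}(O\uplus(id,L))*\mathsf{signal}((id,L),\mathsf{False})$ |
| SetSignal | $\mathsf{obs}(O\uplus s)*(\exists b.\ \mathsf{signal}(s,b))\Rrightarrow\mathsf{obs}(O)*\mathsf{signal}(s,\mathsf{True})$ |
| MutInit | $\mathsf{obs}(O)*\mathsf{uninit}(\ell)*P\Rrightarrow\mathsf{obs}(O)*\mathsf{mutex}(m,P)$ |

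and three closure rules.

- *Trans.* $A\Rrightarrow C$ and $C\Rrightarrow B$ give $A\Rrightarrow B$.
- *Or.* $A_i\Rrightarrow B$ for all $i$ gives $\bigvee_iA_i\Rrightarrow B$.
- *VS-Frame.* $A\Rrightarrow B$ gives $A*R\Rrightarrow B*R$.

**Definition 7 (Proof Relation).** The relation $\vdash$ is generated by the *basic triples*

| Rule | Triple |
|---|---|
| Cons | $\{\mathsf{True}\}\ \mathsf{cons}(v)\ \{\lambda r.\,\exists\ell.\ r=\ell\wedge\ell\mapsto v\}$ |
| NewMutex | $\{\mathsf{True}\}\ \mathsf{new\_mutex}\ \{\lambda r.\,\exists\ell.\ r=\ell\wedge\mathsf{uninit}(\ell)\}$ |
| Read | $\{[f]\ell\mapsto v\}\ [\ell]\ \{v\triangleright[f]\ell\mapsto v\}$ |
| Assign | $\{\exists v.\ \ell\mapsto v\}\ [\ell]:=v'\ \{\mathsf{tt}\triangleright\ell\mapsto v'\}$ |
| Acquire | $\{\mathsf{obs}(O)*[f]\mathsf{mutex}(m,P)\}\ \mathsf{acquire}\ \ell\ \{\mathsf{tt}\triangleright\mathsf{obs}(O\uplus m)*\mathsf{locked}(m,P,f)*P\}$ |
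| Release | $\{\mathsf{obs}(O\uplus m)*\mathsf{locked}(m,P,f)*P\}\ \mathsf{release}\ \ell\ \{\mathsf{tt}\triangleright\mathsf{obs}(O)*[f]\mathsf{mutex}(m,P)\}$ |
| Fork | $\{\mathsf{obs}(O\uplus O')*A\}\ \mathsf{fork}\ c\ \{\mathsf{tt}\triangleright\mathsf{obs}(O)\}$, if $\vdash\{\mathsf{obs}(O')*A\}\ c\ \{\mathsf{obs}(\emptyset)\}$ |

and the following rules, where we omit $\vdash$.

- *Exp.* $\{B(v)\}\,v\,\{B\}$.
- *Frame.* $\{A\}\,c\,\{B\}$ gives $\{A*R\}\,c\,\{\lambda r.\,B(r)*R\}$.
- *Exists.* $\{A_i\}\,c\,\{B\}$ for all $i$ gives $\{\bigvee_iA_i\}\,c\,\{B\}$.
- *ViewShift.* $A\Rrightarrow A'$, $\{A'\}\,c\,\{B'\}$ and $B'(v)\Rrightarrow B(v)$ for all $v$ give $\{A\}\,c\,\{B\}$.
- *Let.* $\{A\}\,c\,\{C\}$ and $\{C(v)\}\,c'[v/x]\,\{B\}$ for all $v$ give $\{A\}\ \mathsf{let}\ x:=c\ \mathsf{in}\ c'\ \{B\}$.
- *If.* $\{A\}\,c\,\{\lambda r.\ r\,?\,C:B(\mathsf{tt})\}$ and $\{C\}\,c'\,\{B\}$ give $\{A\}\ \mathsf{if}\ c\ \mathsf{then}\ c'\ \{B\}$.
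- *While.* $\{I(n)\}\,c\,\{\lambda r.\ r\,?\,(\exists n'<n.\ I(n')):B(\mathsf{tt})\}$ for all $n\in\mathbb N$ gives $\{\exists n.\,I(n)\}\ \mathsf{while}\ c\ \mathsf{do\ skip}\ \{B\}$.
- *Await.* Fix $m$, $P$ and $f$. For a family $J$ of assertions indexed by bags, put
$$\mathrm{In}(J):=\exists O.\ \mathsf{obs}(O\uplus m)*P*J(O),\qquad \mathrm{Out}(J):=\exists O.\ \mathsf{obs}(O)*[f]\mathsf{mutex}(m,P)*J(O).$$
Then $\{\mathrm{Out}(I)\}\ \mathsf{with}\ \ell\ \mathsf{await}\ c\ \{\mathsf{tt}\triangleright\mathrm{Out}(J)\}$ holds if, for some assertion $W$ and *finite* set of signals $S$,
  1. $\{\mathrm{In}(I)\}\ c\ \{\lambda r.\ r\,?\,\mathrm{In}(J):W\}$,
  2. every model of $W$ may wait for some $s\in S$, and
  3. $W\Rrightarrow\mathrm{In}(I)$.

**Theorem 1 (Soundness).** *If $\vdash\{\mathsf{obs}(\emptyset)\}\ c\ \{\mathsf{obs}(\emptyset)\}$, then no fair reduction sequence starts from the empty heap and a single thread running $c$.*

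## 5 Soundness

In § 5.1 we define a game about one thread, and in § 5.2 we turn derivations into strategies. In § 5.3 we play these strategies along a real execution. The theorem follows in § 5.4.

### 5.1 Thread-Local Game

**Definition 8 (Game).** A *position* is a pair $(c,H)$. In each turn, Prover either stops or makes one of the following moves.

- *Ghost move.* She picks a basic view shift $A\Rrightarrow B$ and a split $H=X+F$ with $X\models A$. Opponent answers with some $Y\models B$. The next position is $(c,Y+F)$.
- *Pure step.* If $c=E[\rho]$ for a pure redex $\rho\to c'$, she moves to $(E[c'],H)$.
- *Primitive step.* If $c=E[\rho]$, she picks a basic triple $\{A\}\,\rho\,\{B\}$ and a split $H=X+F$ with $X\models A$. Opponent answers with a value $v$ and some $Y\models B(v)$. The next position is $(E[v],Y+F)$.
- *Wait for $s$.* This is allowed if $H$ may wait for $s$. The position stays the same.

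A play is *waiting* if it has infinitely many steps and waits for one and the same signal infinitely often.

Let $\mathcal P$ and $\mathcal Q$ be sets of positions. We write $\mathcal P\leadsto\mathcal Q$ if, from each position in $\mathcal P$, Prover has a strategy under which every play (i) stops in $\mathcal Q$, (ii) leaves Opponent without an answer or (iii) is waiting.

Clearly $\leadsto$ contains $\subseteq$ and is preserved by unions on the left.

**Lemma 1 (Composition).**

*(a) The relation $\leadsto$ is transitive.*

*(b) It is preserved when the map $(c,H)\mapsto(E[c],H+F)$ is applied to both sides.*

*Proof.* (a) When the first strategy would stop, switch to the second. A finite prefix followed by a waiting play is waiting. (b) Ignore $E$ and $F$. Every move remains allowed, and Opponent has the same answers. ∎

### 5.2 Hoare Triple Model Relation

For an assertion $A$ and a postcondition $B$, put

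$$\langle c,A\rangle:=\{(c,H)\mid H\models A\},\qquad\langle B\rangle:=\bigcup_v\langle v,B(v)\rangle .$$

We interpret the triple $\{A\}\,c\,\{B\}$ as the statement $\langle c,A\rangle\leadsto\langle B\rangle$.

**Lemma 2 (Hoare Triple Soundness).** *If $A\Rrightarrow B$, then $\langle c,A\rangle\leadsto\langle c,B\rangle$ for every $c$. If $\vdash\{A\}\,c\,\{B\}$, then $\langle c,A\rangle\leadsto\langle B\rangle$.*

*Proof.* We use induction on derivations, first for view shifts and then for triples. A basic rule, Fork included, is a single move. For Exp, Prover stops at once. Or and Exists are unions on the left. Trans and ViewShift follow from Lemma 1(a), and the two frame rules from Lemma 1(b). In the remaining cases we use Lemma 1 tacitly.

*Let.* The induction hypotheses and one pure step give

$$\langle\mathsf{let}\ x:=c\ \mathsf{in}\ c',A\rangle\leadsto\bigcup_v\langle\mathsf{let}\ x:=v\ \mathsf{in}\ c',C(v)\rangle\leadsto\bigcup_v\langle c'[v/x],C(v)\rangle\leadsto\langle B\rangle .$$

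*If.* In the same way,

$$\langle\mathsf{if}\ c\ \mathsf{then}\ c',A\rangle\leadsto\langle c',C\rangle\cup\langle\mathsf{tt},B(\mathsf{tt})\rangle\leadsto\langle B\rangle .$$

*While.* Let $w$ be the loop. Unrolling it and arguing as for If gives

$$\langle w,I(n)\rangle\leadsto\bigcup_{n'<n}\langle w,I(n')\rangle\cup\langle B\rangle .$$

Induction on $n$ yields $\langle w,I(n)\rangle\leadsto\langle B\rangle$.

*Await.* Let $w$ be the loop, let $k:=\mathsf{locked}(m,P,f)$, and let

$$E:=\mathsf{if}\ \big(\mathsf{let}\ x:=\square\ \mathsf{in}\ (\mathsf{release}\ \ell;\neg x)\big)\ \mathsf{then}\ w .$$

An Acquire step between two pure steps, followed by the strategy for premise 1, gives

$$\langle w,\mathrm{Out}(I)\rangle\leadsto\langle E[c],\mathrm{In}(I)*k\rangle\leadsto\langle E[\mathsf{True}],\mathrm{In}(J)*k\rangle\cup\langle E[\mathsf{False}],W*k\rangle .$$

From the first set, a Release step and pure steps lead to $\langle\mathsf{tt},\mathrm{Out}(J)\rangle$, where Prover stops. From the second set, she waits for some $s\in S$, as premise 2 allows. The strategy for premise 3 then leads to $\langle E[\mathsf{False}],\mathrm{In}(I)*k\rangle$. A Release step and pure steps lead back to $\langle w,\mathrm{Out}(I)\rangle$, where she begins a new round.

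A play with a last round is won by the strategy for that round. Any other play completes infinitely many rounds, each with a step and a wait for a member of $S$. As $S$ is finite, such a play is waiting. ∎

### 5.3 Playing Along an Execution

We now take the role of Opponent in one play per thread. Each thread's heap will contain exactly one chunk $\mathsf{obs}(O)$, and we call $O$ the thread's *bag*.

**Lemma 3 (Construction of Plays).** *Let $\vdash\{\mathsf{obs}(\emptyset)\}\,c\,\{\mathsf{obs}(\emptyset)\}$, and fix a reduction sequence that starts from the empty heap and a single thread running $c$. We can give each thread a play, and interleave all moves in one sequence, such that the following hold.*

*(i) A thread that is reduced infinitely often has a waiting play. A thread that finishes does so with an empty bag.*

*(ii) NewSignal puts the signal it creates into a bag. A signal leaves a bag only when SetSignal sets it or Fork passes it to a child.*

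*(iii) A wait for $s$ occurs only after $s$ is created and before it is set. All signals in the waiting thread's bag then have levels above $s.\mathrm{lev}$.*

*Proof.* In every play, Prover follows a strategy from Lemma 2 with target $\langle\mathsf{obs}(\emptyset)\rangle$. The first play starts in $(c,\mathsf{obs}(\emptyset))$. The position of thread $\theta$ consists of its actual command and a heap $H_\theta$, which we retain when $\theta$ finishes. For each location we also keep a heap $K_\ell$, initially $0$, for the resources that a mutex at $\ell$ protects. Let

$$T:=\sum_\theta H_\theta+\sum_\ell K_\ell ,$$

and let $h$ be the current physical heap. We maintain three invariants, which hold initially.

**(I1)** Each $H_\theta$ contains exactly one $\mathsf{obs}$ chunk, with coefficient 1. No $K_\ell$ contains one.

**(I2)** For each ID created so far, $T$ contains exactly one signal chunk, with coefficient 1. It contains no other signal chunks.

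**(I3)** The part of $T$ about $\ell$ is given by the table below, and $K_\ell=0$ except where the table mentions it.

| $h(\ell)$ | Part of $T$ about $\ell$ |
|---|---|
| undefined | $0$ |
| a value $v$ | $\ell\mapsto v$ |
| *unlocked* | either $\mathsf{uninit}(\ell)$, or $\mathsf{mutex}(m,P)$ with $K_\ell\models P$ |
| *locked* | $\mathsf{locked}(m,P,f)+(1-f)\cdot\mathsf{mutex}(m,P)$ |

*Scheduling.* When the sequence reduces $\theta$, we continue the play of $\theta$ until Prover steps or stops. We show below that we can always answer. So this takes finitely many moves, because an infinite play with finitely many steps is not waiting.

If she stops, the command is a value and $H_\theta\models\mathsf{obs}(\emptyset)$. The reduction then finishes $\theta$, whose bag is empty by (I1). If she steps, she does so at the unique redex, which is the one that the sequence reduces. For a primitive step we answer with the actual result. This establishes (i).

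*Answers.* Waits and pure steps need no answer and change no heap. In the other moves, Prover hands us a part $X$ of $H_\theta$, and hence of $T$. We obtain $Y$ from $X$ as listed below. Chunks that we do not mention stay in $Y$. They do not affect the postcondition, since an atom remains true when its heap grows. By (I1), a bag named in the precondition is the bag of $\theta$, and the part of $X$ that satisfies the separate conjunct $P$ or $A$ contains no $\mathsf{obs}$ chunk.

- *SemImp.* By (I3), $X$ is consistent. Take $Y:=X$.
- *NewSignal.* Choose an unused ID, add its unset signal chunk and add the signal to the bag.
- *SetSignal.* By (I2), $X$ has all of the only chunk for this ID. Change its value to $\mathsf{True}$ and remove $s$ from the bag.
- *MutInit.* By (I3), $X$ has all of the only chunk about $\ell$, and $h(\ell)$ is *unlocked*. Replace this chunk by $\mathsf{mutex}(m,P)$, and move the part satisfying $P$ to $K_\ell$.
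- *Cons, NewMutex.* The allocated location is fresh, so $T$ has nothing about it. Add the new chunk.
- *Read.* By (I3), $h(\ell)=v$, so the actual result is $v$. Take $Y:=X$.
- *Assign.* By (I3), $X$ has all of the only chunk about $\ell$. Update its value.
- *Acquire.* The reduction takes place, so $h(\ell)$ is *unlocked*. Since $X$ contains $\mathsf{mutex}(m,P)$, (I3) gives $K_\ell\models P$. Move $K_\ell$ into $Y$, replace $f\cdot\mathsf{mutex}(m,P)$ by $\mathsf{locked}(m,P,f)$, and add $m$ to the bag.
- *Release.* By (I3), the part of $T$ about $\ell$ is $\mathsf{locked}(m,P,f)+(1-f)\cdot\mathsf{mutex}(m,P)$. Replace $\mathsf{locked}(m,P,f)$ by $f\cdot\mathsf{mutex}(m,P)$, move the part satisfying $P$ to $K_\ell$, and remove $m$ from the bag.
- *Fork.* Leave the bag $O$ with the parent. Start the child with $\mathsf{obs}(O')$ and the part of $X$ satisfying $A$, which we remove from the parent. Lemma 2, applied to the premise of Fork, supplies the child's strategy.

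Moving resources between threads and mutexes does not change $T$. So in each case $T$ changes only in the chunks named, and (I1)–(I3) are preserved.

Claim (ii) can be read off the list. For (iii), a wait for $s$ requires $T$ to contain $\mathsf{signal}(s,\mathsf{False})$. Only the creation of $s$ adds this chunk, setting $s$ removes it, and IDs are not reused. The claim about levels follows from the definition of a wait and (I1). ∎

### 5.4 Soundness Proof

*Proof of Theorem 1.* Suppose that such a fair sequence exists, and apply Lemma 3. Call a thread *endless* if it is reduced infinitely often. By fairness, every thread finishes or is endless.

Let $d$ be the nesting depth of $\mathsf{fork}$ in $c$. No reduction increases the depth of a command, and a forked command has smaller depth than the command that forks it. So there are at most $d+1$ generations of threads.

If no thread were endless, each would have finitely many children. Each generation would then be finite, and so would the sequence. Hence some thread is endless, and by (i) some signal is waited for infinitely often. Among all such signals, choose $s$ of minimal level.

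By (iii), $s$ is created and never set. By (ii), it is in a bag from its creation on and moves only from parent to child, hence at most $d$ times. So it eventually stays in the bag of one thread $\theta$. By (i), $\theta$ cannot finish. It is therefore endless and waits for some signal $s'$ infinitely often. One of these waits occurs while $\theta$ holds $s$, so (iii) gives $s'.\mathrm{lev}<s.\mathrm{lev}$. This contradicts the choice of $s$. ∎

## 6 Related & Future Work

The logic, the theorem and the idea of choosing a minimal signal among those waited for infinitely often are due to Reinhard and Jacobs [12]. The invariants in Lemma 3 condense their compatibility relations between heaps. Obligations ordered by levels go back to Kobayashi [7] and to Leino, Müller and Smans [8]. Boström and Müller [2] use them to verify finite blocking. Our contribution is to obtain the liveness of each thread from the induction over derivations, and to replace control flow paths by the bound on generations.

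Melliès and Stefanesco [9] interpret derivations of concurrent separation logic as winning strategies, in games over finite traces. We borrow this viewpoint and add a winning condition for infinite plays. Reading a specification as an angelic choice followed by a demonic one is standard in the refinement calculus [1]. Dividing the state among threads and unlocked mutexes follows Brookes [3] and Vafeiadis [13]. TaDA Live [5] also builds liveness into the meaning of its triples, for a more expressive logic.

Fasse and Jacobs [6] carry ghost signals over to a higher-order language, and describe their termination proof as similar to that of [12]. Lawyer [10] is a mechanised higher-order logic based on obligations. These systems, like the generalised logic with call permissions in [11], go beyond the theorem considered here, and we do not reprove their results. With recursion, the nesting depth of forks no longer bounds the generations. It would be interesting to see whether the height of a derivation can take its place.

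## 7 Conclusion

We proved the soundness of ghost signals from one thread-local fact: a verified thread that runs forever waits for some signal infinitely often. This fact follows directly from the proof rules. The concurrent part of the argument then consists of an ownership invariant and a single descent in the order of levels.

## Appendix: Relation to the Original Rules

The text of [12] available to us contains its definitions, explanations and proof outlines, but not the contents of its rule figures. We reconstructed the rules from that material and from our recollection of the published figures. Where there was a choice, we made the logic more permissive, which strengthens Theorem 1. The proof in § 5 does not depend on this appendix.

*Mutex Levels.* The original allows an acquisition only if the mutex's level is below all held obligations. We drop this premise, and we ignore mutex obligations in the condition for waiting. These restrictions serve to exclude deadlock. The theorem does not need them, because under Definition 3, which is the fairness notion of [12], no thread in a fair sequence stays blocked.

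*Ghost Loops.* Our rule Or allows arbitrary disjunctions, so a separate rule for terminating ghost loops is unnecessary. If $I(n)\Rrightarrow B\vee\exists n'<n.\ I(n')$ for all $n$, then Or and Trans give $I(n)\Rrightarrow B$ by induction on $n$.

*Busy Waiting.* In the proof outlines of [12], an unsuccessful round ends in a state of the form

$$\mathsf{obs}(O\uplus m)*I(O)*\mathsf{signal}(s,\mathsf{False})*R,$$

where $s\in S$ has a level below all of $O$, and $\mathsf{signal}(s,\mathsf{False})*R\Rrightarrow P$. Take $W$ to be the disjunction of these assertions. Premise 2 of Await is immediate, and premise 3 follows by VS-Frame, Or and SemImp.

*Consistency.* The original definition differs from Definition 4 in two ways.

First, read literally, it forbids $\mathsf{mutex}(m,P)$ next to $\mathsf{locked}(m,P,f)$. This must be corrected if SemImp is to assume consistency. Otherwise a thread could acquire a mutex with half of its chunk, frame the other half and conclude $\mathsf{False}$.

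Second, it requires $\mathsf{obs}$ chunks to have integer coefficients. This does not affect SemImp, because assertions depend only on the integer parts of these coefficients. The proof is by induction on assertions, and only $*$ needs an argument. Let $x=x_1+x_2$ and $\lfloor x'\rfloor=\lfloor x\rfloor$. Then $\delta:=x'-\lfloor x_1\rfloor-\lfloor x_2\rfloor$ lies in $[0,2)$. So the numbers $\lfloor x_i\rfloor+\delta/2$ sum to $x'$ and have the same integer parts as the $x_i$.

*Mutex Initialisation.* In [12], the resources protected by a mutex contain no $\mathsf{obs}$ chunk. Our rule MutInit ensures this through its conjunct $\mathsf{obs}(O)$. Theorem 1 also holds if that conjunct is dropped from both sides.

Indeed, suppose that in Lemma 3 Prover then made a MutInit move whose answer put some of her $\mathsf{obs}$ chunk into $K_\ell$. Continue her play alone, apart from the given sequence, choosing fresh locations freely. She now has less than a whole $\mathsf{obs}$ chunk. So she cannot wait, stop in her target, or use a rule whose precondition demands such a chunk. The remaining moves are pure steps, SemImp, MutInit, Cons, NewMutex, Read and Assign. Our answers to these need only (I3), preserve it, and give her no $\mathsf{obs}$ chunk. She therefore loses, contrary to Lemma 2. So no such move occurs, and (I1) is preserved as before.
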